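\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\pO}{\partial\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Vanishing viscosity with an arbitrary no-slip set]
{Walls with an arbitrary no-slip set and the vanishing viscosity limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider viscous incompressible flow in a smooth bounded domain whose wall holds the fluid on an arbitrary set and lets it slip, with arbitrary friction, elsewhere. This is the usual model of a superhydrophobic surface. We attach to the wall one number, a capacity screened at the viscous length, and prove that it controls the distance between any Leray solution and the smooth Euler solution, with constants independent of the wall. It follows that the vanishing viscosity limit holds for every fixed closed no-slip set of zero area, whatever its dimension. It also holds for arrays of posts or ridges whose solid fraction vanishes and whose slip length is large compared with the viscosity. We assume no analyticity, symmetry or separation, and no bound on the Reynolds number of the texture. In a channel with suction, the same number bounds the mean drag both from above and from below.
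\end{abstract}

\maketitle

\section{Introduction}

This article concerns the limit of small viscosity for the incompressible Navier-Stokes equations when the fluid adheres to one part of the wall and slides along the rest. Let $\Omega\subset\R^n$, $n=2,3$, be a smooth bounded domain with outer normal $\nn$. Given a Borel set $\Gamma\subset\pO$ and a measurable function $\gamma\geq0$ on $\pO$, we impose
\begin{equation}\label{bc}
u=0\ \text{ on }\Gamma,\qquad
u\cdot\nn=0,\quad (2Du\,\nn+\gamma u)_{\rm tan}=0\ \text{ on }\pO\setminus\Gamma,
\end{equation}
where $Du$ is the symmetric gradient. Both $\Gamma$ and $\gamma$ may depend on the viscosity $\nu$ in any way. For $\delta>0$ we define the {\it friction number} of the wall by
\[
\FF(\delta)=\delta\inf_{\varphi=1\text{ on }\Gamma}
\Bigl\{\int_\Omega\bigl(|\nabla\varphi|^2+\delta^{-2}\varphi^2\bigr)\,dx+\int_{\pO}\gamma(1-\varphi)^2\,dS\Bigr\}.
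\]
Let $U$ be a smooth solution of the Euler equations in $\Omega\times[0,T]$, tangent to the wall, and let $u$ be any Leray solution with the same initial velocity. We prove that, for small $\nu$,
\begin{equation}\label{intro}
\sup_{0\leq t\leq T}\|u(t)-U(t)\|^2_{L^2(\Omega)}\leq C\bigl(\FF(\nu)+\nu\bigr),
\end{equation}
where $C$ does not depend on $\Gamma$, $\gamma$ or $\nu$. The dissipated energy obeys the same bound.

We then determine when $\FF(\nu)\to0$. For a wall independent of $\nu$, this happens unless the boundary condition forces the velocity to vanish on a set of positive area. In particular, the limit holds if $\Gamma$ is any closed set of zero area and $\gamma$ is integrable. Such a set may have full dimension $n-1$, and the viscous fluid feels it as soon as its dimension exceeds $n-2$. For posts and ridges, placed arbitrarily, it suffices that the solid fraction tend to zero and that the slip length be much larger than $\nu$. Finally, for shear flow with uniform suction, we show that the mean drag is comparable to the friction number. In that setting the condition $\FF\to0$ is necessary and sufficient for the drag to vanish.

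The vanishing viscosity limit has mostly been studied for walls of a single type; see the survey \cite{MM}. If $\Gamma=\emptyset$ we have the Navier condition, for which convergence is known, see \cite{CMR,Kel,IP,IS,MR}. It remains true for a viscosity-dependent friction as long as $\nu\sup\gamma\to0$, see \cite{BGP,Pad}, and for certain rough walls, see \cite{GLNR}. The energy argument for Navier walls uses $U$ as a test function, which is no longer allowed once the fluid adheres to a set of positive capacity. If $\Gamma=\pO$, convergence is a well-known open problem. For general smooth data one has Kato's criterion \cite{Kato} and the bound of Vasseur and Yang \cite{VY1,VY2} on the possible discrepancy, which does not tend to zero. The estimate \eqref{intro} contains both the criterion $\nu\sup\gamma\to0$ and a bound of the latter form.

The mixed condition \eqref{bc} goes back to Philip \cite{Phi}. It describes a liquid resting on the solid tips of a texture and on the gas trapped between them, see \cite{LS,Ybert}. At fixed viscosity, fine patterns homogenize to a Navier condition \cite{BDG}. This does not determine the limit $\nu\to0$, since the pattern may be much coarser than the boundary layer. The closest results with vanishing viscosity and a small no-slip set concern obstacles inside the fluid. Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILN} treated one obstacle, Lacave and Mazzucato \cite{LM} and H\"ofer \cite{Hof} treated arrays, and \cite{HS} allows variable density. In these works the obstacles are copies of a fixed shape and their size is at most of order $\nu$. To our knowledge, no convergence result was available for the mixed problem.

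The question we answer is thus the following: can the fluid be allowed to adhere to an arbitrary set, provided only that the set is small, and in what sense must it be small? The difficulty is that a test function must vanish on $\Gamma$, and the large gradient this creates has to be absorbed by viscosity. Absorption relies on a Poincar\'e inequality, whose constant blows up wherever $\Gamma$ is thin. We build the test function from an equilibrium potential of the wall, which is small in those places by exactly the compensating amount. We do not prove convergence when $\Gamma$ is a fixed set of positive area, so the classical no-slip problem stays open.

There are three further sections. Section 2 contains the precise form of \eqref{intro} and its proof. In Section 3 we estimate the friction number for fixed walls, posts and ridges. In Section 4 we relate it to the force on the wall, prove the two-sided drag estimate, and list some open questions.

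\section{Main theorem}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $d(x)=\dist(x,\pO)$. The letter $K$, with or without an index, denotes constants which depend only on $\Omega$.

It is convenient to encode $\Gamma$ and $\gamma$ in a measure, as in \cite{DM,BFN}. Capacity always means $H^1(\R^n)$-capacity. A function in $H^1(\Omega)$ is identified with its quasi-continuous representative. This representative is defined on $\pO$ up to a set of zero capacity and agrees almost everywhere with the trace, see \cite[Chapter 6]{AH}. A {\it wall} is a Borel measure $m$ on $\pO$, with values in $[0,\infty]$, which vanishes on sets of zero capacity. Condition \eqref{bc} corresponds to
\[
m=\infty_\Gamma+\gamma\,dS,
\]
where $\infty_\Gamma(E)$ is infinite if $E\cap\Gamma$ has positive capacity, and zero otherwise. We set
\begin{gather*}
H_m=\Bigl\{v\in H^1(\Omega):\int v^2\,dm<\infty\Bigr\},\\
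V_m=\{v\in (H_m)^n:\ \dv v=0,\ v\cdot\nn=0\text{ on }\pO\},\\
Q(v)=\|\nabla v\|^2+\int|v|^2\,dm,\qquad
\DD(u,v)=2\int_\Omega Du:Dv\,dx+\int u\cdot v\,dm,
\end{gather*}
and $\DD(v)=\DD(v,v)$. A sequence converging in $H^1$ has a subsequence converging outside a set of zero capacity. Hence $H_m$ and $V_m$ are Hilbert spaces for the norm $(Q(v)+\|v\|^2)^{1/2}$. Korn's inequality gives
\begin{equation}\label{korn}
\tfrac12\DD(v)\leq Q(v)\leq K_0\bigl(\DD(v)+\|v\|^2\bigr),\qquad v\in V_m.
\end{equation}

Let $u_0\in L^2(\Omega)$ be divergence-free and tangent to $\pO$. A {\it Leray solution} with viscosity $\nu$, wall $m$ and initial velocity $u_0$ is a field $u\in C_w([0,T];L^2)\cap L^2(0,T;V_m)$ with $u(0)=u_0$ such that, for all $t\in[0,T]$ and all $\Phi\in C^1([0,T];V_m)$,
\begin{gather}
\Bigl[\int_\Omega u\cdot\Phi\Bigr]_0^t
=\int_0^t\!\!\int_\Omega\bigl(u\cdot\partial_t\Phi-(u\cdot\nabla u)\cdot\Phi\bigr)-\nu\int_0^t\DD(u,\Phi),\label{weak}\\
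\frac12\|u(t)\|^2+\nu\int_0^t\DD(u)\leq\frac12\|u_0\|^2.\label{energy}
\end{gather}
Such solutions exist by the usual Galerkin construction. Indeed, $V_m$ embeds compactly in $L^2$ and contains all smooth compactly supported divergence-free fields.

For $\varphi\in H^1(\Omega)$ with $1-\varphi\in H_m$, put
\[
J_\delta(\varphi)=\|\nabla\varphi\|^2+\delta^{-2}\|\varphi\|^2+\int(1-\varphi)^2\,dm,
\]
and define
\[
\CC_\delta=\inf J_\delta,\qquad \FF(m,\delta)=\delta\,\CC_\delta.
\]
For $0<\delta\leq1$ and $0<\lambda\leq1$ we have
\begin{equation}\label{trivial}
\CC_{\lambda\delta}\leq\lambda^{-2}\CC_\delta,\qquad \FF(m,\delta)\leq K,\qquad \FF(m,\delta)\leq\delta\,m(\pO).
\end{equation}
The first inequality is clear. The other two follow by taking $\varphi=(1-d/\delta)_+$ and $\varphi=0$.

\begin{theorem}\label{main}
Let $U\in C^1([0,T];C^1(\overline\Omega))$ be a solution of the incompressible Euler equations, tangent to $\pO$, with $|U|\leq A$ and $|\nabla U|\leq L$, where $A>0$. There exist $C$ and $\nu_0>0$, depending only on $\Omega$, $U$, $A$ and $T$, with the following property. For every wall $m$, every $0<\nu\leq\nu_0$, every Leray solution $u$ and every $t\in[0,T]$,
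\begin{multline*}
\|u(t)-U(t)\|^2+\nu\int_0^t\DD(u)\\
\leq e^{4Lt}\Bigl(3\|u_0-U(0)\|^2+KA^3t\,\FF(m,\nu/A)+C\nu(1+\|u_0\|^2)\Bigr).
\end{multline*}
In particular, if $u^\nu_0\to U(0)$ in $L^2$ and the walls $m_\nu$ satisfy $\FF(m_\nu,\nu)\to0$, then $u^\nu\to U$ in $L^\infty(0,T;L^2(\Omega))$ as $\nu\to0$.
\end{theorem}

By \eqref{trivial} and the monotonicity of $\CC_\delta$ in $\delta$, the numbers $\FF(m,\nu/A)$ and $\FF(m,\nu)$ are comparable, with constants depending only on $A$. So the last assertion follows from the estimate.

The proof rests on two lemmas. The first one replaces the Poincar\'e inequality. Its constants are absolute because the weight is adapted to the wall.

\begin{lemma}\label{potential}
The functional $J_\delta$ has a unique minimizer $\varphi$, and $0\leq\varphi\leq1$. The density $e=|\nabla\varphi|^2+\delta^{-2}\varphi^2$ satisfies
\begin{align}
\int_\Omega e\,v^2&\leq4Q(v)&&\text{for all }v\in H_m,\label{hardy}\\
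\int_\Omega e\,f^2&\leq4\|\nabla f\|^2+2\delta^{-2}\|f\|^2&&\text{for all }f\in H^1(\Omega).\label{cacc}
\end{align}
\end{lemma}

\begin{proof}
As a function of $1-\varphi$, the functional $J_\delta$ is continuous, strictly convex and coercive on $H_m$, so it has a unique minimizer. Truncating $\varphi$ at $0$ and $1$ does not increase $J_\delta$, so $0\leq\varphi\leq1$. The Euler-Lagrange equation is
\begin{equation}\label{EL}
\int_\Omega\bigl(\nabla\varphi\cdot\nabla\eta+\delta^{-2}\varphi\eta\bigr)=\int(1-\varphi)\eta\,dm,\qquad\eta\in H_m.
\end{equation}
By truncation and monotone convergence, it is enough to treat bounded $v$ and $f$.

The function $\eta=\varphi v^2$ lies in $H_m$, since $|\eta|\leq\|v\|_{L^\infty}|v|$. Inserting it in \eqref{EL}, we get
\begin{align*}
\int_\Omega e\,v^2&=\int\varphi(1-\varphi)v^2\,dm-2\int_\Omega\varphi v\,\nabla\varphi\cdot\nabla v\\
&\leq\frac14\int v^2\,dm+\frac12\int_\Omega e\,v^2+2\|\nabla v\|^2,
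\end{align*}
which gives \eqref{hardy}.

The function $\eta=(1-\varphi)f^2$ lies in $H_m$ because $1-\varphi$ does. With this choice the right side of \eqref{EL} is nonnegative. Therefore
\begin{align*}
\int_\Omega|\nabla\varphi|^2f^2&\leq2\int_\Omega(1-\varphi)f\,\nabla\varphi\cdot\nabla f+\delta^{-2}\int_\Omega\varphi(1-\varphi)f^2\\
&\leq\frac12\int_\Omega|\nabla\varphi|^2f^2+2\|\nabla f\|^2+\frac1{4\delta^2}\|f\|^2.
\end{align*}
Since $\varphi^2\leq1$, this yields \eqref{cacc}.
\end{proof}

The second lemma turns $\varphi$ into a divergence-free corrector. Let $X$ be the space of divergence-free fields in $C^1(\overline\Omega)$ which are tangent to $\pO$, and put $|\Psi|_\delta=\sup|\Psi|+\delta\sup|\nabla\Psi|$.

\begin{lemma}\label{corrector}
There exists $\delta_0=\delta_0(\Omega)\in(0,1]$ with the following property. For every wall $m$ and every $0<\delta\leq\delta_0$ there is a linear map $Z_\delta:X\to H^1(\Omega)^n$ such that $z=Z_\delta\Psi$ satisfies:
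\begin{enumerate}
\item $\Psi-z\in V_m$, and $z=0$ where $d\geq2\delta$;
\item $\displaystyle\|\nabla z\|^2+\delta^{-2}\|z\|^2+\int|\Psi-z|^2\,dm\leq K_1|\Psi|_\delta^2\,\CC_\delta$;
\item $\bigl\||z|\,|v|\bigr\|\leq K_2\,\delta\,|\Psi|_\delta\,Q(v)^{1/2}$ for all $v\in(H_m)^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{x_j\}$ be a maximal $\delta$-separated subset of $\pO$, and set
\[
G_j=\Omega\cap B(x_j,2\delta),\qquad G_j^*=\Omega\cap B(x_j,4\delta).
\]
No point lies in more than $K$ of the sets $G_j^*$. Choose $\theta_j\in C_c^\infty(B(x_j,2\delta))$ with $\sum_j\theta_j=1$ on $\pO$. Choose also $\zeta_j\in C_c^\infty(B(x_j,4\delta))$ with $\zeta_j=1$ on $B(x_j,2\delta)$. We take these functions with values in $[0,1]$ and with gradients bounded by $K/\delta$.

If $\delta_0$ is small, then $\pO$ is a graph of small slope in $B(x_j,4\delta)$. Both $G_j$ and $G_j^*$ are then star-shaped with respect to the ball of radius $\delta/4$ centered at $x_j-\delta\nn(x_j)$. Consequently, if $G$ is one of these sets and $f_G$ is the mean of $f$ over $G$, the Poincar\'e and Sobolev inequalities hold in the form
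\begin{equation}\label{PS}
\begin{gathered}
\|f-f_G\|_{L^2(G)}\leq K\delta\|\nabla f\|_{L^2(G)},\\
\|f\|^2_{L^4(G)}\leq K\delta^{2-n/2}\bigl(\|\nabla f\|^2_{L^2(G)}+\delta^{-2}\|f\|^2_{L^2(G)}\bigr).
\end{gathered}
\end{equation}
We also have Bogovski\u\i's linear operator $\mathcal B_j$, see \cite[Lemma III.3.1]{Galdi}. It maps each $f\in L^2(G_j)$ of mean zero to a field in $H^1_0(G_j)^n$ with $\dv\mathcal B_jf=f$ and
\[
\|\nabla\mathcal B_jf\|+\delta^{-1}\|\mathcal B_jf\|\leq K\|f\|.
\]
We extend these fields by zero.

Let $\varphi$ and $e$ be as in Lemma \ref{potential}. The field $\theta_j\varphi\Psi$ is tangent to $\pO$ and vanishes near $\partial B(x_j,2\delta)$, so its divergence has mean zero on $G_j$. We may therefore define
\[
z_j=\theta_j\varphi\Psi-\mathcal B_j\dv(\theta_j\varphi\Psi),\qquad z=\sum_jz_j.
\]
Then $\dv z=0$, and $\Psi-z=(1-\varphi)\Psi$ on $\pO$ outside a set of zero capacity. This proves (1) and the bound for the boundary term in (2).

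By linearity we now assume $|\Psi|_\delta=1$. With $e_j=\int_{G_j}e$, the product rule and the bound for $\mathcal B_j$ give
\begin{equation}\label{zj}
\|\nabla z_j\|^2+\delta^{-2}\|z_j\|^2\leq Ke_j.
\end{equation}
Summing over $j$ and using the bounded overlap completes the proof of (2).

It suffices to prove (3) for a scalar $v\in H_m$. Let $v_j$ be its mean over $G_j^*$. We apply \eqref{cacc} first to $f=\zeta_j$, and then to $f=\zeta_j(v-v_j)$ together with \eqref{PS}. This gives
\[
e_j\leq K\delta^{n-2},\qquad\int_{G_j}e\,(v-v_j)^2\leq K\|\nabla v\|^2_{L^2(G_j^*)}.
\]
The second inequality implies
\[
e_jv_j^2\leq2\int_{G_j}e\,v^2+K\|\nabla v\|^2_{L^2(G_j^*)}.
\]
Combining these bounds with \eqref{PS} and \eqref{zj}, we find
\begin{align*}
\int_\Omega|z_j|^2v^2&\leq2v_j^2\|z_j\|^2+2\|z_j\|^2_{L^4(G_j)}\|v-v_j\|^2_{L^4(G_j^*)}\\
&\leq K\delta^2e_jv_j^2+K\delta^{4-n}e_j\|\nabla v\|^2_{L^2(G_j^*)}\\
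&\leq K\delta^2\int_{G_j^*}\bigl(e\,v^2+|\nabla v|^2\bigr).
\end{align*}
Since $|z|^2\leq K\sum_j|z_j|^2$, summation over $j$ and \eqref{hardy} give (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We fix the width of the corrector by
\begin{equation}\label{width}
\delta=\frac{\lambda\nu}{A},\qquad\lambda=\min\Bigl\{1,\frac1{8K_0K_2}\Bigr\}.
\end{equation}
We take $\nu_0$ so small that $\nu/A\leq\delta_0$ and $|U(t)|_\delta\leq2A$ on $[0,T]$. Set $z=Z_\delta U$, $\Phi=U-z$ and $w=u-U$. The map $Z_\delta$ is linear and independent of time. Hence $\partial_tz=Z_\delta\partial_tU$, and $\Phi\in C^1([0,T];V_m)$ by Lemma \ref{corrector}.

The fields $u$ and $U$ are divergence-free and tangent to $\pO$. The Euler equations and an integration by parts therefore give
\[
\int_\Omega\bigl(u\cdot\partial_tU-(u\cdot\nabla u)\cdot U\bigr)=\int_\Omega u\cdot(w\cdot\nabla U)=\int_\Omega w\cdot(w\cdot\nabla U).
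\]
We expand $\|w(t)\|^2$ and use \eqref{energy}, the conservation of $\|U\|$, and \eqref{weak} with the test function $\Phi$. The equation is never tested with $u$ itself, so this is legitimate in both dimensions. We obtain
\begin{equation}\label{relative}
\frac12\|w(t)\|^2+\nu\int_0^t\DD(u)\leq\frac12\|w(0)\|^2+L\int_0^t\|w\|^2+\int_0^t(I_1+I_2+I_3)+I_4,
\end{equation}
where
\begin{align*}
I_1&=-\int_\Omega(u\cdot\nabla u)\cdot z,& I_2&=\nu\DD(u,\Phi),\\
I_3&=\int_\Omega u\cdot\partial_tz,& I_4&=-\Bigl[\int_\Omega u\cdot z\Bigr]_0^t.
\end{align*}
We bound these four terms in turn.

For the convective term, item (3) of Lemma \ref{corrector}, \eqref{korn} and \eqref{width} give
\[
|I_1|\leq\|\nabla u\|\,\bigl\||z|\,|u|\bigr\|\leq2K_2A\delta\,Q(u)\leq\frac\nu4\bigl(\DD(u)+\|u\|^2\bigr).
\]

For the viscous term, item (2) gives $\DD(\Phi)\leq C+KA^2\CC_\delta$. By \eqref{trivial},
\begin{equation}\label{cost}
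\nu A^2\CC_\delta\leq\lambda^{-2}\nu A^2\CC_{\nu/A}=\lambda^{-2}A^3\FF(m,\nu/A).
\end{equation}
Since $\lambda$ depends only on $\Omega$, we get
\[
|I_2|\leq\frac\nu4\DD(u)+\nu\DD(\Phi)\leq\frac\nu4\DD(u)+KA^3\FF(m,\nu/A)+C\nu.
\]

Next, item (3) applied to $\partial_tU$ gives
\[
|I_3|\leq|\Omega|^{1/2}\bigl\||\partial_tz|\,|u|\bigr\|\leq C\nu\,Q(u)^{1/2}\leq\frac\nu4\bigl(\DD(u)+\|u\|^2\bigr)+C\nu.
\]

For the last term, item (2) and the bound $\CC_\delta\leq K/\delta$ give $\|z\|^2\leq C\nu$. The support of $z$ has volume at most $K\delta$, so $\|z\|_{L^1}\leq C\nu$ as well. Writing $u=w+U$, we obtain
\[
|I_4|\leq\frac14\|w(t)\|^2+\frac14\|w(0)\|^2+C\nu.
\]

We insert the four bounds in \eqref{relative}, use $\|u\|\leq\|u_0\|$, and multiply by $4$. The quantity $y(t)=\|w(t)\|^2+\nu\int_0^t\DD(u)$ then satisfies
\[
y(t)\leq3\|w(0)\|^2+KA^3t\,\FF(m,\nu/A)+C\nu(1+\|u_0\|^2)+4L\int_0^ty.
\]
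None of the constants depends on $m$. Gronwall's lemma finishes the proof.
\end{proof}

{\bf Remark:} Comparing $u$ with the Euler flow corrected in a layer of width $\nu$ is Kato's method \cite{Kato}. Absorbing the convective term by making the layer thin goes back to Hopf \cite{Hopf}, and at width $\nu$ to Doering and Constantin \cite{DC}. Near a small no-slip set this absorption was carried out in \cite{ILN}, with a rescaled Poincar\'e inequality whose constant depends on the shape of the set. The link between Poincar\'e constants and capacity is classical, see \cite{Maz}. What is added here is the corrector of Lemma \ref{corrector}, for which absorption holds with the same constant for all walls.

\section{Fixed walls and fine textures}

We now apply Theorem \ref{main} in two situations. Throughout this section $U$, $A$, $L$ and $T$ are as in that theorem, and $u^\nu$ denotes any Leray solution whose initial velocity converges to $U(0)$ in $L^2$.

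Consider first a wall $m$ which does not depend on $\nu$. We define its {\it area of adherence} by
\[
\alpha(m)=\inf_{g\in H_m}\operatorname{area}\{x\in\pO:\ g(x)=0\},
\]
where area means length if $n=2$. Suppose that $m=\infty_\Gamma+\gamma\,dS$ with $\Gamma$ closed and $\gamma\in L^1(\pO)$. Then every $g\in H_m$ vanishes almost everywhere on $\Gamma$, and $g=\dist(\cdot,\Gamma)$ belongs to $H_m$. So in this case $\alpha(m)$ is the area of $\Gamma$.

\begin{lemma}\label{area}
For every wall $m$,
\[
K^{-1}\alpha(m)\leq\liminf_{\delta\to0}\FF(m,\delta)\leq\limsup_{\delta\to0}\FF(m,\delta)\leq3\alpha(m).
\]
\end{lemma}

\begin{proof}
The minimizer $\varphi$ of $J_\delta$ satisfies $1-\varphi\in H_m$, so it equals $1$ on a subset of $\pO$ of area at least $\alpha(m)$. The trace inequality then gives
\[
\alpha(m)\leq\int_{\pO}\varphi^2\,dS\leq K\bigl(\delta\|\nabla\varphi\|^2+\delta^{-1}\|\varphi\|^2\bigr)\leq K\FF(m,\delta).
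\]

For the upper bound, fix $g\in H_m$ and $\eta>0$. Put $h=(1-|g|/\eta)_+$ and take the competitor $\varphi=(1-d/\delta)_+h$. On $\pO$ we have $0\leq1-\varphi\leq|g|/\eta$, and therefore
\[
\delta J_\delta(\varphi)\leq\frac{2\delta}{\eta^2}Q(g)+\frac3\delta\int_{\{d<\delta\}}h^2.
\]
Since $h\in H^1(\Omega)$, the right side tends to $3\int_{\pO}h^2\,dS$ as $\delta\to0$. We let $\eta\to0$ and then take the infimum over $g$.
\end{proof}

\begin{corollary}\label{fixed}
For every wall $m$ independent of $\nu$,
\[
\limsup_{\nu\to0}\,\sup_{0\leq t\leq T}\|u^\nu(t)-U(t)\|^2\leq KA^3Te^{4LT}\alpha(m).
\]
In particular, under the boundary condition \eqref{bc} with $\Gamma$ closed and of zero area and with $\gamma\in L^1(\pO)$, we have $u^\nu\to U$ in $L^\infty(0,T;L^2(\Omega))$.

Suppose in addition that $u^\nu(0)=U(0)$, and that the $r$-neighborhood of $\Gamma$ has volume $O(r^{n-s})$ for some $s\in[n-2,n-1)$. Then
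\[
\sup_{0\leq t\leq T}\|u^\nu(t)-U(t)\|=O\bigl(\nu^{(n-1-s)/2}\bigr).
\]
\end{corollary}

\begin{proof}
The first two assertions follow from Theorem \ref{main} and Lemma \ref{area}. For the rate we use the competitor $\varphi=(1-\dist(\cdot,\Gamma)/\delta)_+$. It satisfies
\begin{equation}\label{nbhd}
\|\nabla\varphi\|^2+\delta^{-2}\|\varphi\|^2\leq2\delta^{-2}\bigl|\{x\in\Omega:\ \dist(x,\Gamma)<\delta\}\bigr|.
\end{equation}
Hence $\FF(m,\delta)\leq C\delta^{n-1-s}+\delta\|\gamma\|_{L^1}$.
\end{proof}

{\bf Remark 1:} Suppose that $\Gamma$ carries a probability measure $\mu$ with $\mu(B(x,r))\leq Cr^s$, where $s>n-2$. The trace inequality for such measures \cite[Chapter 7]{AH}, rescaled to each $G_j$ and summed, gives
\[
\int\varphi^2\,d\mu\leq C\delta^{s+2-n}\bigl(\|\nabla\varphi\|^2+\delta^{-2}\|\varphi\|^2\bigr).
\]
Thus $\FF(\infty_\Gamma,\delta)\geq c\delta^{n-1-s}$, and the no-slip condition on $\Gamma$ is a real constraint. For an Ahlfors regular set of dimension $s>n-2$, the friction number is therefore comparable to $\delta^{n-1-s}$. Examples are the middle-thirds Cantor set when $n=2$ and the Sierpi\'nski carpet when $n=3$.

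\medskip

We turn to textures which may vary with $\nu$. Let $0<a\leq1$. If $n=3$, we say that $\Gamma$ consists of $N$ {\it posts} of radius $a$ if it lies within distance $a$ of $N$ points of $\pO$. We say that $\Gamma$ consists of $N$ {\it ridges} of width $a$ if it lies within distance $a$ of $N$ sets $E_i\subset\pO$, where each $E_i$ is a point if $n=2$ and a curve of length at most $1$ if $n=3$. The posts may cluster and the ridges may cross. We define the solid fraction $\sigma$ and the slip length $b$ by
\begin{align*}
\sigma&=Na^2,& b&=\frac1{Na}&&\text{for posts},\\
\sigma&=Na,& b&=\frac1N\log\frac1\sigma&&\text{for ridges}.
\end{align*}
For dilute periodic patterns these agree, up to constant factors, with the area fraction and the Stokes slip length computed in \cite{Phi,Ybert}.

\begin{lemma}\label{texture}
Let $\delta\leq\delta_0$ and $\sigma\leq1/2$. Then $\FF(\infty_\Gamma,\delta)\leq K(\sigma+\delta/b)$ for posts, and $\FF(\infty_\Gamma,\delta)\leq K(\sqrt\sigma+\delta/b)$ for ridges.
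\end{lemma}

\begin{proof}
Call $\|\nabla\varphi\|^2+\delta^{-2}\|\varphi\|^2$ the energy of $\varphi$. The energy of a maximum of nonnegative functions is at most the sum of their energies. So it suffices to find a competitor for one post or one ridge.

Consider a post with center $x_0$. If $a\leq\delta$, the function $\min\{1,(2-|x-x_0|/a)_+\}$ has energy at most $Ka$. If $a\geq\delta$, the $\delta$-neighborhood of the post has volume at most $Ka^2\delta$, and \eqref{nbhd} gives energy at most $Ka^2/\delta$. Hence $\FF\leq KN(a\delta+a^2)$, as claimed.

Consider a ridge, and let $\rho=\dist(\cdot,E_i)$. We have $|\{\rho<r\}|\leq Kr^2$ for $r\leq1$. If $a\leq\delta/2$, put $\ell=\log(\delta/a)$ and
\[
\varphi=\min\{1,\ell^{-1}\log_+(\delta/\rho)\}.
\]
A dyadic decomposition in $\rho$ gives $\|\nabla\varphi\|^2\leq K/\ell$ and $\delta^{-2}\|\varphi\|^2\leq K/\ell^2$. If $a\geq\delta/2$, the $\delta$-neighborhood of the ridge has volume at most $Ka\delta$, and \eqref{nbhd} gives energy at most $Ka/\delta$. In both cases the energy is at most $K/\log(1+\delta/a)$. With $\xi=N\delta$, we conclude that
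\[
\FF\leq\frac{K\xi}{\log(1+\xi/\sigma)}.
\]
The right side increases with $\xi$, so it is at most $K\sqrt\sigma$ when $\xi\leq\sqrt\sigma$. When $\xi\geq\sqrt\sigma$, it is at most $2K\xi/\log(1/\sigma)=2K\delta/b$.
\end{proof}

Adding a friction $\gamma$ increases $\FF(m,\delta)$ by at most $\delta\|\gamma\|_{L^1}$, because competitors may be taken with values in $[0,1]$. Theorem \ref{main} and Lemma \ref{texture} therefore give the following.

\begin{corollary}\label{fine}
Impose \eqref{bc} with a set $\Gamma_\nu$ consisting of posts or of ridges, and with a friction $\gamma_\nu$. If
\[
\sigma_\nu\to0,\qquad\frac\nu{b_\nu}\to0,\qquad\nu\|\gamma_\nu\|_{L^1(\pO)}\to0
\]
as $\nu\to0$, then $u^\nu\to U$ in $L^\infty(0,T;L^2(\Omega))$.
\end{corollary}

{\bf Remark 2:} The bound in Theorem \ref{main} can be attained. Take $m=\gamma\,dS$ with $\gamma$ constant and $1\ll\gamma\ll\nu^{-1/2}$, and let $u_0=U(0)$. By \eqref{trivial}, the right side of the estimate is $O(\nu\gamma)$. The trace inequality $\|w\|^2_{L^2(\pO)}\leq K\|w\|\,\|w\|_{H^1}$ then gives $\int_0^T\!\int_{\pO}|u-U|^2=O(\gamma\sqrt\nu)$, which tends to zero. Hence
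\[
\nu\int_0^T\DD(u)\geq\nu\gamma\Bigl(\int_0^T\!\!\int_{\pO}|U|^2+o(1)\Bigr).
\]

\section{Physical interpretation and conclusions}

The length $\nu/A$ is the scale at which a flow of speed $A$ has Reynolds number one. The friction number has the dimension of an area, and it measures how much of the wall looks solid at that scale. A post much larger than $\nu/A$ contributes its own area. A much smaller post contributes about $a\nu/A$, which is its Stokes drag divided by $A^2$. The Reynolds number $Aa/\nu$ of a single post may be arbitrarily large in Corollary \ref{fine}, in contrast with the results on interior obstacles. The reason is that the posts lie flat in a surface to which the Euler flow is tangent. Tangency is what allowed us to correct the divergence separately in each cell $G_j$.

This suggests that $\FF$ should control the force on the wall even when there is no smooth Euler flow to compare with. Let $\Psi\in C^1([0,T];X)$ vanish at $t=0$ and $t=T$. The skin friction tested against $\Psi$ is
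\[
\mathcal T(\Psi)=\int_0^T\!\!\int_\Omega\bigl(u\cdot\partial_t\Psi-(u\cdot\nabla u)\cdot\Psi-2\nu Du:D\Psi\bigr).
\]
For a Navier wall with bounded $\gamma$, it equals $\nu\int_0^T\!\int_{\pO}\gamma\,u\cdot\Psi\,dS$ by \eqref{weak}.

\begin{proposition}\label{skin}
For every wall $m$, every $\nu\leq\delta_0$ and every Leray solution,
\[
|\mathcal T(\Psi)|\leq C\,\FF(m,\nu)^{1/4},
\]
where $C$ depends only on $\Omega$, $T$, $\Psi$ and a bound for $\|u_0\|$.
\end{proposition}

\begin{proof}
Let $0<\lambda\leq1$ and $z=Z_{\lambda\nu}\Psi$. Equation \eqref{weak} with $\Phi=\Psi-z$ gives
\begin{multline*}
\mathcal T(\Psi)=\nu\int_0^T\!\!\int u\cdot(\Psi-z)\,dm-2\nu\int_0^T\!\!\int_\Omega Du:Dz\\
+\int_0^T\!\!\int_\Omega\bigl(u\cdot\partial_tz-(u\cdot\nabla u)\cdot z\bigr).
\end{multline*}
By \eqref{korn} and \eqref{energy}, we have $\nu\int_0^TQ(u)\leq C$. Item (2) of Lemma \ref{corrector} bounds the first two terms by $C(\nu\CC_{\lambda\nu})^{1/2}\leq C\lambda^{-1}\FF(m,\nu)^{1/2}$. Item (3) bounds the last one by $C\lambda$. We optimize in $\lambda$, using $\FF\leq K$.
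\end{proof}

To see that the friction number cannot be replaced by a smaller quantity, we consider shear flow with suction. For a no-slip wall this flow was studied by Doering, Spiegel and Worthing \cite{DSW}. Let $\Omega=(\R/\mathbb Z)^{n-1}\times(0,1)$, and let $m$ be a wall on the bottom $\Sigma=\{x_n=0\}$. On the top the velocity is $Ae_1-Se_n$, where $0\leq S\leq A$. On $\Sigma$ the normal velocity is $-Se_n$ and the tangential velocity obeys the wall law. The case $S=0$ is plane Couette flow. We define $\FF$ as before. Lemmas \ref{potential} and \ref{corrector} hold with $\Sigma$ in place of $\pO$, with the same proofs and with absolute constants.

We work with $v=u+Se_n$, which is tangent to both walls. Let $W_m$ be the space of divergence-free fields in $(H_m)^n$ which are tangent to $\Sigma$ and vanish on the top. A {\it lifting} is a time-independent field $\Phi$ with the same properties, except that $\Phi=Ae_1$ on the top. Since the walls are flat, $\DD$ coincides on these fields with the bilinear form $Q(\cdot,\cdot)$ associated with $Q$. Put
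\[
\mathcal N(v,\zeta)=\nu Q(v,\zeta)+\int_\Omega(v\cdot\nabla v-S\partial_nv)\cdot\zeta.
\]
A Leray solution is a field $v$ with $v-\Phi\in C_w([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);W_m)$ which satisfies $\frac d{dt}\int_\Omega v\cdot\zeta+\mathcal N(v,\zeta)=0$ for all $\zeta\in W_m$, together with
\begin{equation}\label{chenergy}
\frac12\|v(t)-\Phi\|^2+\int_0^t\mathcal N(v,v-\Phi)\leq\frac12\|v(0)-\Phi\|^2.
\end{equation}
The difference of two liftings lies in $W_m$. Testing the equation with this difference shows that \eqref{chenergy} does not depend on the lifting. The rate at which energy is lost, in the frame of the top wall, is
\[
P(t)=\nu Q(v)+\frac S2\int_\Sigma|v-Ae_1|^2.
\]
When energy is exactly balanced, the long-time average of $P$ is $A$ times the mean drag on $\Sigma$.

\begin{theorem}\label{channel}
Let $\nu/A\leq\delta_0$ and write $\FF=\FF(m,\nu/A)$. Every Leray solution in the channel satisfies
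\[
\frac{SA^2}{12}\,\FF\leq\liminf_{t\to\infty}\frac1t\int_0^tP\leq\limsup_{t\to\infty}\frac1t\int_0^tP\leq KA^3\FF,
\]
with $K$ an absolute constant.
\end{theorem}

\begin{proof}
Put $w=v-Ae_1$. For the upper bound, let $\delta=\lambda\nu/A$ with $\lambda=\min\{1,1/(4K_2)\}$, and let $z=Z_\delta(Ae_1)$. Then $\Phi=Ae_1-z$ is a lifting and $v-\Phi=w+z$. We have $\int_\Omega(v\cdot\nabla v)\cdot w=0$ and $-\int_\Omega\partial_nv\cdot w=\frac12\int_\Sigma|w|^2$. Hence
\[
\mathcal N(v,v-\Phi)=P-\nu Q(v,\Phi)+\int_\Omega(v\cdot\nabla v)\cdot z-S\int_\Omega\partial_nv\cdot z.
\]
By item (3) of Lemma \ref{corrector}, the convective term is at most $\frac\nu4Q(v)$ in absolute value. Young's inequality, applied to the other two terms, then gives
\[
\mathcal N(v,v-\Phi)\geq\frac14P-\nu Q(\Phi)-\frac{S^2}\nu\|z\|^2\geq\frac14P-K\nu A^2\CC_\delta.
\]
In the last step we used item (2) and $S\delta\leq\nu$. The upper bound follows from \eqref{chenergy} and \eqref{cost}.

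For the lower bound, take $\delta=\nu/A$ and $\varphi=-(1-x_n/\delta)_+\,w_1/A$. On $\Sigma$ we have $1-\varphi=v_1/A$, so $\varphi$ is a competitor for almost every $t$. Integration in $x_n$ gives
\[
\int_{\{x_n<\delta\}}|w|^2\leq2\delta\int_\Sigma|w|^2+\delta^2\|\nabla w\|^2.
\]
Therefore
\[
A^2J_\delta(\varphi)\leq2Q(v)+\frac3{\delta^2}\int_{\{x_n<\delta\}}|w|^2\leq5Q(v)+\frac6\delta\int_\Sigma|w|^2.
\]
Multiplying by $\nu S/A$ and using $S\leq A$, we obtain $SA^2\FF\leq12P(t)$ for almost every $t$.
\end{proof}

For $S=0$ this extends the Doering-Constantin bound \cite{DC} to arbitrary walls, up to the value of the constant, with the additional factor $\FF$. For fixed $S>0$ and $A$, it shows that the mean energy loss vanishes with the viscosity if and only if the friction number does. In that case, by Remark 1, an Ahlfors regular no-slip set of dimension $s>n-2$ produces a loss comparable to $\nu^{n-1-s}$, whether or not the flow is laminar.

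Several questions remain. The first is whether the $L^2$ convergence in Theorem \ref{main} can fail when the friction number stays positive. We have not shown that it can, and this question includes the classical no-slip problem. The second is the true rate for a fixed fractal set on an impermeable wall. Without suction, parts of the set may be sheltered by the wakes of other parts, so the rate in Corollary \ref{fixed} need not be optimal. The third is to let the gas-liquid interfaces bend and move, in which case the Euler flow is no longer tangent to them.

\end{document}
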